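\documentclass[11pt]{amsart}
\usepackage[left=2.65cm,right=2.65cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\allowdisplaybreaks

\begin{document}

\title[Schr\"odinger-Poisson systems with a nonradial charge density]{Mountain pass solutions of Schr\"odinger-Poisson systems without a global Pohozaev condition on the charge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

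\begin{abstract}
We prove existence of positive mountain pass solutions of the system
\[
-\Delta u+u+\rho(x)\phi u=u^p,\qquad -\Delta\phi=\rho(x)u^2,\qquad x\in\R^3,
\]
for $p\in(2,3)$ and a nonradial, possibly discontinuous, $\rho\ge0$. Mercuri and Tyler obtained such solutions assuming $k\rho\le(x,\nabla\rho)$ in $\R^3$ for a suitable $k$. When $\rho$ has a positive limit at infinity, we remove this assumption for every $p\in(2,3)$. When $\rho$ is coercive, we remove it for $p$ above an absolute constant $p_0<3$. For the remaining exponents we replace it by either of two conditions which concern only the behaviour of $\rho$ at infinity. The proofs rest on a priori bounds for solutions of Morse index at most one, and on a Liouville theorem for stable solutions of the autonomous system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with positive solutions of the nonlinear Schr\"odinger-Poisson system
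\begin{equation}\label{SP}
\left\{
\begin{array}{ll}
-\Delta u+u+\rho(x)\phi u=u^p,\qquad & x\in\R^3,\\
-\Delta\phi=\rho(x)u^2, & x\in\R^3,
\end{array}
\right.
\end{equation}
where $p\in(2,3)$ and $\rho\in L^\infty_\loc(\R^3)$ is nonnegative and not identically zero. Such systems are mean field models in which a repulsive Coulomb potential competes with an attractive local term, see e.g.\ \cite{Lions87}. We set
\[
G(x)=\frac1{4\pi|x|},\qquad D(f,g)=\iint G(x-y)f(x)g(y)\dif x\dif y,\qquad D(f)=D(f,f),
\]
and $\phi_u=G*(\rho u^2)$. By a positive solution of \eqref{SP} we mean a nontrivial critical point of
\[
I(u)=\frac12\int(|\nabla u|^2+u^2)+\frac14D(\rho u^2)-\frac1{p+1}\int u_+^{p+1}
\]
on the space $E=\{u\in H^1(\R^3):D(\rho u^2)<\infty\}$, with $\phi=\phi_u$. Since $p+1<4$, the usual argument for the boundedness of Palais-Smale sequences does not apply.

For constant $\rho$, Ruiz \cite{Ruiz} overcame this difficulty by combining the Nehari and Pohozaev identities; see also Azzollini and Pomponio \cite{AP}, Ambrosetti and Ruiz \cite{AR}, and Ianni and Ruiz \cite{IR} for the zero mass problem. For variable $\rho$ much of the literature, for instance \cite{BM,CM,CV}, requires $p\ge3$. Sun, Wu and Feng \cite{SWF} treated smaller exponents for a weak coupling. Mercuri and Tyler \cite[Theorems 2 and 3]{MT} found mountain pass solutions for all $p\in(2,3)$, both for $\rho\to+\infty$ (`coercive case') and for $\rho\to\rho_\infty>0$ (`non-coercive case'). They assume that $\rho\in C(\R^3)\cap W^{1,1}_\loc(\R^3)$ and
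\begin{equation}\label{poh}
k\rho(x)\le(x,\nabla\rho)\quad\text{in }\R^3,\qquad\text{for some }k>-\frac1\sigma,\qquad\text{where }\sigma:=\frac{p-1}{2(p-2)}>1.
\end{equation}
Dutko, Mercuri and Tyler \cite{DMT} then relaxed the continuity and the coercivity of $\rho$, keeping \eqref{poh}. We know of no result in this range, for nonradial $\rho$, which needs neither a condition of this type nor a restriction on the coupling constant.

Condition \eqref{poh} says that $t\mapsto t^{-k}\rho(tx)$ is nondecreasing along every ray. It forces the zero set of $\rho$ to be star-shaped, and it excludes densities as simple as
\begin{equation}\label{examples}
(|x|^2-1)^2,\qquad (1+|x|^2)(2+\sin x_1),\qquad \min\{1,(|x|^2-1)^2\}.
\end{equation}
Its role is to bound, through Pohozaev's identity, the approximate solutions given by the monotonicity trick of Struwe \cite{Struwe} and Jeanjean \cite{Jeanjean}. We bound them through their Morse index instead. Bounds of this kind go back to Bahri and Lions \cite{BL}. They have been combined with the monotonicity trick for other equations, see Bellazzini and Ruiz \cite{BR}, Borthwick, Chang, Jeanjean and Soave \cite{BCJS}, and He, Ikoma and Ji \cite{HIJ}. The difficulty specific to \eqref{SP} is that the Coulomb term adds to $I''$ a positive nonlocal form, which may cancel the usual instability of a peak.

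\subsection{Main results}
The mountain pass level of $I$ is
\begin{equation}\label{level}
c=\inf_{g\in\Gamma}\max_{t\in[0,1]}I(g(t)),\qquad\Gamma=\{g\in C([0,1],E):g(0)=0,\ I(g(1))<0\}.
\end{equation}
The Morse index of a solution $u$ is the supremum of the dimensions of the subspaces of $E$ on which $I''(u)$ is negative definite. We shall use three alternative conditions.
\begin{itemize}
\item[(a)] $p>p_0$, where $p_0\in[2,3)$ is the absolute constant of Proposition \ref{universal}.
\item[(b)] For some $R>0$ and $k>-1/\sigma$, we have $\rho\in W^{1,1}_\loc(\{|x|>R\})$ and $k\rho\le(x,\nabla\rho)$ in $\{|x|>R\}$.
\item[(c)] $\rho>0$ outside a ball and, for every $K>0$,
\[
\sup_{|y-x|\le K\rho(x)^{-\sigma}}\Big|\frac{\rho(y)}{\rho(x)}-1\Big|\to0\qquad\text{as }|x|\to\infty.
\]
\end{itemize}

\begin{theorem}\label{coercive}[{\bf Coercive case}]
Let $p\in(2,3)$ and let $\rho\in L^\infty_\loc(\R^3)$ be nonnegative, with $|\{\rho\le M\}|<\infty$ for every $M>0$. If one of {\rm(a)}, {\rm(b)}, {\rm(c)} holds, then \eqref{SP} has a positive solution $u\in E$ with $I(u)=c$ and Morse index at most one.
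\end{theorem}

Under (a) nothing is asked of $\rho$ beyond coercivity. Condition (b) is \eqref{poh} near infinity only, so the theorem contains \cite[Theorem 2]{MT}. Condition (c) is mild, because for $\rho\to+\infty$ the balls involved shrink. For such $\rho$ it holds if $\log\rho$ is uniformly continuous outside a ball. It also holds if $\rho$ is locally Lipschitz there and $|\nabla\rho|=o(\rho^{1+\sigma})$, since then $\nabla(\rho^{-\sigma})\to0$. In particular $|\nabla\rho|=O(\rho^2)$ suffices for every $p\in(2,3)$.

In the non-coercive case no substitute for \eqref{poh} is needed. We denote by $I^\infty$ and $c^\infty$ the functional and the level \eqref{level} for the constant density $\rho_\infty$.

\begin{theorem}\label{noncoercive}[{\bf Non-coercive case}]
Let $p\in(2,3)$ and let $\rho\in L^\infty(\R^3)$ be nonnegative, with $\rho(x)\to\rho_\infty>0$ as $|x|\to\infty$. Assume that either
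\begin{itemize}
\item[(i)] $c<c^\infty$, or
\item[(ii)] $\rho\le\rho_\infty$, with strict inequality on a set of positive measure.
\end{itemize}
Then \eqref{SP} has a positive solution $u\in H^1(\R^3)$ with $I(u)=c$ and Morse index at most one.
\end{theorem}

This is \cite[Theorem 3]{MT} with \eqref{poh} and all regularity assumptions on $\rho$ deleted. The two theorems cover the densities \eqref{examples} for every $p\in(2,3)$.

\begin{remark}
For $p<3$ the level in \cite{MT} is defined with a fixed endpoint of negative energy. Under \eqref{poh} it equals \eqref{level}, because $\{I<0\}$ is then path connected. Indeed, let $\beta=2/(p-1)$ and $u\in C_c^\infty$. For $t\ge1$,
\[
t^{1-2\beta}I(t^\beta u(t\,\cdot))\le\frac12\int|\nabla u|^2-\frac1{p+1}\int u_+^{p+1}+\frac{t^{-2}}2\int u^2+\frac{t^{-2(k+1/\sigma)}}4D(\rho u^2).
\]
Any two functions of negative energy in $C_c^\infty$ are joined by a path on which the first two terms have a negative sum, and a large dilation carries this path into $\{I<0\}$. The same argument applies to $c^\infty$.
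\end{remark}

Both theorems follow from an estimate in which coercivity plays no part.

\begin{theorem}\label{apriori}[{\bf A priori bounds}]
Let $p\in(2,3)$, let $\rho\in L^\infty_\loc(\R^3)\setminus\{0\}$ be nonnegative, and assume one of {\rm(a)}, {\rm(b)}, {\rm(c)}. Let $u_n$ be positive solutions of \eqref{SP} with densities $\lambda_n\rho$, $\lambda_n\in[1,2]$. If they have Morse index at most one and their energies are bounded above, then $(u_n)$ is bounded in $E$.
\end{theorem}

For (c) the key step is the following result. It assumes no decay and no finiteness of the energy, as blow-up limits may a priori consist of infinitely many bumps.

\begin{theorem}\label{liouville}[{\bf Liouville theorem for stable solutions}]
Let $p>2$ and $b>0$. Let $v,W\in C^2(\R^3)$ be nonnegative, with $v$ bounded, and suppose that
\begin{equation}\label{auto}
-\Delta v+Wv=v^p,\qquad-\Delta W=bv^2\qquad\text{in }\R^3.
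\end{equation}
If $v$ is stable, in the sense that
\[
Q(\zeta):=\int\big(|\nabla\zeta|^2+(W-pv^{p-1})\zeta^2\big)+2bD(v\zeta)\ge0\qquad\text{for all }\zeta\in C_c^\infty(\R^3),
\]
then $v\equiv0$.
\end{theorem}

\subsection{Related questions}\leavevmode

\smallskip\noindent{\bf A. The remaining coercive case.} One would like Theorem \ref{coercive} to hold with none of (a), (b), (c). We have neither proved nor disproved this. The open case is that of $p\le p_0$ and a density which fails both (b) and (c). We have not optimised $p_0$, and the value given by our proof is close to $3$.

\smallskip\noindent{\bf B. Least energy solutions.} Under \eqref{poh}, least energy solutions are also found in \cite{MT}. We do not extend those results, since our bounds say nothing about solutions of large Morse index.

\subsection{Outline}
Section \ref{prelim} collects preliminary facts. In Section \ref{minmax} we construct bounded Palais-Smale sequences which carry second order information. Theorems \ref{liouville} and \ref{apriori} are proved in Sections \ref{secliouville} and \ref{secbounds}, and Theorems \ref{coercive} and \ref{noncoercive} in Sections \ref{seccoercive} and \ref{secnoncoercive}.

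\subsection{Notation}
\begin{itemize}
\item Integrals with no domain are over $\R^3$, and $\|\cdot\|_q$ is the norm of $L^q(\R^3)$.
\item $B_r(x)$ is the open ball of centre $x$ and radius $r$, and $B_r=B_r(0)$.
\item $D^{1,2}=\{u\in L^6:\nabla u\in L^2\}$, and $\|u\|_E^2=\|u\|_{H^1}^2+D(\rho u^2)^{1/2}$.
\item A plane is a two-dimensional linear subspace.
\item $C$ denotes positive constants which may change from line to line.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{The space $E$}
We use the following facts from \cite[Section 2]{MT} and \cite[Section 2]{DMT}. The space $E$ is a reflexive Banach space in which $C_c^\infty$ is dense. If $u_n\rightharpoonup u$ in $E$, then $\phi_{u_n}\rightharpoonup\phi_u$ in $D^{1,2}$. Moreover $D(\rho u^2)=\|\nabla\phi_u\|_2^2$ and
\begin{equation}\label{L3}
\int\rho|u|^3\le\|\nabla u\|_2\|\nabla\phi_u\|_2.
\end{equation}
For $\mu\in[\frac12,1]$ we define
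\[
I_\mu(u)=\frac12\|u\|_{H^1}^2+\frac14D(\rho u^2)-\frac\mu{p+1}\int u_+^{p+1}.
\]
By the Cauchy-Schwarz inequality, $D(\rho u_1u_2,\rho u_3u_4)$ is a bounded quadrilinear form on $E$. As $p>2$, it follows that $I_\mu\in C^2(E)$ and that
\[
I_\mu''(u)[\zeta,\zeta]=\int\big(|\nabla\zeta|^2+(1+\rho\phi_u-\mu pu_+^{p-1})\zeta^2\big)+2D(\rho u\zeta)
\]
is bounded and Lipschitz continuous on bounded sets.

The substitution $\hat u=\mu^{1/(p-1)}u$ turns $I_\mu$ into a positive multiple of the functional $I$ with density $\mu^{-1/(p-1)}\rho$. We refer to this as \emph{normalising} $\mu$.

\subsection{Regularity and positivity}
A nontrivial critical point $u$ of $I_\mu$ is nonnegative, as one sees by testing with $u_-$. Both $u$ and $\phi_u$ are then positive and belong to $W^{2,q}_\loc$ for all finite $q$, see \cite[Proposition 3]{MT}. Since $-\Delta u\le u^p$ and $u\in H^1$, Moser iteration shows that $u$ is bounded and tends to zero at infinity. For $\mu=1$ and a compactly supported Lipschitz function $\eta$, testing the equation with $u\eta^2$ gives
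\begin{equation}\label{ueta}
I''(u)[u\eta,u\eta]=\int u^2|\nabla\eta|^2-(p-1)\int u^{p+1}\eta^2+2D(\rho u^2\eta).
\end{equation}

\begin{lemma}\label{local}[{\bf Local estimates}]
Let $R\ge1$ and let $v\ge0$ solve $-\Delta v+Wv=v^p$ in $B_{2R}$, with $W\ge0$ locally bounded. Then
\[
\int_{B_R}(|\nabla v|^2+Wv^2)\le C\int_{B_{2R}}(v^{p+1}+v^2).
\]
If $v(0)\ge\tau>0$ and $v\le M$ in $B_1$, then $\int_{B_1}v$ is at least a positive constant depending only on $p,\tau,M$.
\end{lemma}

\begin{proof}
For the first bound, test with $v\theta^2$, where $\theta$ is a cut-off function. For the second, apply the mean value inequality on a small ball to the subharmonic function $v+M^p|x|^2/6$.
\end{proof}

\subsection{Pohozaev identity}

\begin{lemma}\label{pohozaev}
Let $a\in\{0,1\}$ and let $u,\phi\in D^{1,2}\cap W^{2,4}_\loc$ be nonnegative solutions of $-\Delta u+au+\rho\phi u=u^p$, $-\Delta\phi=\rho u^2$. Assume that
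\[
e:=|\nabla u|^2+au^2+\rho\phi u^2+u^{p+1}+|\nabla\phi|^2\in L^1,
\]
and put
\[
\alpha=\int(|\nabla u|^2+au^2),\qquad\gamma=\int\rho\phi u^2,\qquad\delta=\int u^{p+1},\qquad
\mathcal P=\frac\alpha2+a\int u^2+\frac{5\gamma}4-\frac{3\delta}{p+1}.
\]
Then $\gamma=\|\nabla\phi\|_2^2$ and $\alpha+\gamma=\delta$. If $\rho$ is constant, then $\mathcal P=0$. If {\rm(b)} holds, then $\mathcal P+\frac k2\gamma\le C(k)\int_{B_{3R}}e$.
\end{lemma}

\begin{proof}
The first two identities follow by testing with cut-offs of $\phi$ and $u$. Let $X$ be a smooth vector field with compact support in a region where $\rho\in W^{1,1}_\loc$. We multiply the two equations by $X\cdot\nabla u$ and $-\frac12X\cdot\nabla\phi$ and add them. This gives
\[
\int\Big(\mathcal L\operatorname{div}X-\nabla X[\nabla u,\nabla u]+\frac12\nabla X[\nabla\phi,\nabla\phi]+\frac12\phi u^2X\cdot\nabla\rho\Big)=0,
\]
where $\mathcal L=\frac12(|\nabla u|^2+au^2+\rho\phi u^2)-\frac14|\nabla\phi|^2-\frac1{p+1}u^{p+1}$.

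Take $X=\theta_0(x)\theta(x/r)x$, where $\theta$ is a standard cut-off function. For constant $\rho$ we choose $\theta_0=1$. Under (b) we choose $0\le\theta_0\le1$ equal to $0$ in $B_{2R}$ and to $1$ outside $B_{3R}$, and we use $X\cdot\nabla\rho\ge k\theta_0\theta(\cdot/r)\rho$. Since $\nabla X$ is bounded uniformly in $r$, we conclude by letting $r\to\infty$.
\end{proof}

\section{The min-max setting}\label{minmax}

Let $c_\mu$ be defined by \eqref{level} with $I_\mu$ in place of $I$. For $0\le u\in C_c^\infty(B_1)$, $u\ne0$, we have $I_\mu(t^2u(t\,\cdot))\le Ct^3-C^{-1}t^{2p-1}\to-\infty$ as $t\to\infty$, so $c_\mu<\infty$. Every admissible path crosses a fixed small sphere of $H^1$, so $c_\mu>0$.

The map $\mu\mapsto c_\mu$ is nonincreasing. It is left-continuous, because a path admissible for $\mu$ is admissible for nearby values. The set $\mathcal M\subset(\frac12,1)$ of its points of differentiability has full measure.

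We denote by $\U_\mu$ the connected component of the open set $\{I_\mu<c_\mu\}$ which contains $0$. By the definition of $c_\mu$,
\begin{equation}\label{Upos}
I_\mu\ge0\qquad\text{in }\U_\mu.
\end{equation}

The next lemma combines the monotonicity trick with the second order information of Fang and Ghoussoub \cite{FG}, as in \cite{BR,BCJS}, and with a localisation in the spirit of Ghoussoub and Preiss \cite{GP}. We give a direct proof, since $E$ need not be a Hilbert space and we need the sequence to lie in $\U_\mu$.

\begin{lemma}\label{PS}[{\bf Palais-Smale sequences with second order information}]
For $\mu\in\mathcal M$ there are a bounded sequence $(z_n)\subset\U_\mu$ and $\kappa_n\to0$ such that $I_\mu(z_n)\to c_\mu$, $I_\mu'(z_n)\to0$, and $I_\mu''(z_n)[w,w]+\kappa_n\|w\|_E^2$ is negative on no plane minus the origin.
\end{lemma}

\begin{proof}
Write $J=I_\mu$ and $\|\cdot\|=\|\cdot\|_E$. There is $K$ such that for every small $\varepsilon>0$ some path $g$, admissible for $\mu-\varepsilon$, satisfies $J(g(t))\le I_{\mu-\varepsilon}(g(t))\le c_\mu+K\varepsilon$. At the points $z$ of this path with $J(z)>c_\mu-\varepsilon$, subtraction gives $\int z_+^{p+1}\le(p+1)(K+1)$. These points therefore lie in a ball $B_L\subset E$ independent of $\varepsilon$.

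Let $\Lambda\ge1$ bound $J''$ and its Lipschitz constant on $B_{L+1}$, and set $\kappa=\varepsilon^{1/4}$, $r=\kappa/(4\Lambda)$. We say that a point $z$ of the path is
\begin{itemize}
\item of type 0 if $J(z)<c_\mu$;
\item of type 1 if $J(z)>c_\mu-\varepsilon$ and $\|J'(z)\|>\kappa$;
\item of type 2 if $J(z)>c_\mu-\varepsilon$ and $J''(z)[w,w]<-\kappa\|w\|^2$ on $\Pi\setminus\{0\}$ for some plane $\Pi$.
\end{itemize}
These conditions are open, and a point may have several types. To the three types we associate the nonempty sets $P_0(z)=\{0\}$,
\begin{align*}
P_1(z)&=\{w:\|w\|\le r,\ J'(z)w<-\kappa r\},\\
P_2(z)&=\{w:\|w\|\le r,\ J'(z)w\le0,\ J''(z)[w,w]<-\kappa r^2\}.
\end{align*}
Let $w_1\in P_1(z)$, and let $w_2$ satisfy
\begin{equation}\label{w2}
\|w_2\|\le r,\qquad J'(z)w_2\le0,\qquad J''(z)[w_2,w_2]\le-\kappa r^2/2.
\end{equation}
By Taylor's formula, for $s_1,s_2\in[0,1]$,
\begin{equation}\label{taylor}
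J(z+s_1w_1+s_2w_2)\le J(z)-\tfrac12\kappa rs_1-\tfrac18\kappa r^2s_2^2.
\end{equation}
If only one of $w_1,w_2$ exists, this holds with the other parameter equal to zero. For small $\varepsilon$ we have $\kappa r^2/8>K\varepsilon$, so the right hand side is less than $c_\mu$ when $s_1=1$ or $s_2=1$.

\step{Claim 1.} \emph{If $z$ has a type, then the sets $z+P_i(z)$, for all types $i$ of $z$, lie in a single component $\mathcal C(z)$ of $\{J<c_\mu\}$.}

The set $P_1(z)$ is convex. For type 2, pick $v\in\Pi\cap\ker J'(z)$ with $\|v\|=r$. The vectors $\pm v$ are joined by an arc in $\Pi\cap P_2(z)$. Given $w\in P_2(z)$, choose the sign so that $J''(z)[w,\pm v]\le0$. Then the segment from $w$ to $\pm v$ satisfies \eqref{w2}. Hence each set $z+P_i(z)$ lies in one component. By \eqref{taylor}, the points $z+w_1$ and $z+w_2$ are joined in $\{J<c_\mu\}$ through $z+w_1+w_2$. Each of them is also joined to $z$ if $z$ is of type 0.

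\step{Claim 2.} \emph{$\mathcal C(g(t))$ is locally constant in $t$ where it is defined.}

Components are open, which settles type 0. For $z'$ near $z$, a fixed $w\in P_1(z)$ belongs to $P_1(z')$. For type 2, one of $\pm v$ belongs to $P_2(z')$, while $z\pm v\in\mathcal C(z)$.

\step{Conclusion.} We have $\mathcal C(g(0))=\U_\mu$, whereas $\mathcal C(g(1))\ne\U_\mu$ by \eqref{Upos}. So there is a first time $t_1$ at which $g(t_1)$ has no type, and $\mathcal C(g(t))=\U_\mu$ for $t<t_1$. It follows that $\dist(g(t_1),\U_\mu)\le r$. At $g(t_1)$ we have $c_\mu\le J\le c_\mu+K\varepsilon$ and $\|J'\|\le\kappa$, and there is no plane as in type 2. We take a point of $\U_\mu$ within distance $2r$ of $g(t_1)$ and let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{limit}
Let $\mu_n\to\mu$. Let $(z_n)$ be bounded in $E$, with $I_{\mu_n}(z_n)\to c_\mu$ and $I'_{\mu_n}(z_n)\to0$, and let $I''_{\mu_n}(z_n)$ have the second order property of Lemma \ref{PS}. If $z_n\to u$ in $L^{p+1}$, then $z_n\to u$ in $H^1$, and $u$ is a positive critical point of $I_\mu$ at level $c_\mu$ with Morse index at most one.
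\end{lemma}

\begin{proof}
We have $z_n\rightharpoonup u$ in $E$. By local compactness, the first and second derivatives of $I_{\mu_n}$ at $z_n$ converge to those of $I_\mu$ at $u$ on test functions in $C_c^\infty$. By density, $u$ is critical and has Morse index at most one. From $I'_{\mu_n}(z_n)z_n\to0=I'_\mu(u)u$ we get
\[
\|z_n\|_{H^1}^2+D(\rho z_n^2)\to\|u\|_{H^1}^2+D(\rho u^2).
\]
Both terms are weakly lower semicontinuous, so each of them converges. Hence $z_n\to u$ in $H^1$ and $I_\mu(u)=c_\mu>0$.
\end{proof}

\section{Stable solutions of the autonomous system}\label{secliouville}

For a solution which decays fast, the dilation $t^2v(tx)$ gives a negative direction of $Q$. We show that every bounded solution is concentrated near a sparse set, so that this direction can be cut off at small cost.

\begin{proof}[Proof of Theorem \ref{liouville}]
Suppose that there is a nontrivial stable solution, and let $M$ be its supremum. Let $\mathcal H$ be the set of all stable solutions $(v,W)$ of \eqref{auto} with $W\ge0$, $0\le v\le M$ and $v\not\equiv0$. They are smooth and positive. Constants below depend only on $p,b,M$. By the Riesz representation of nonnegative superharmonic functions,
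\begin{equation}\label{riesz}
W=W_\infty+b\,G*v^2,\qquad W_\infty:=\inf W\ge0.
\end{equation}
Hence $\int v^2/(1+|y|)<\infty$, and so $\int_{B_r}v^2=o(r)$ as $r\to\infty$.

\step{Claim 1.} \emph{There is $\tau>0$ such that, for all $(v,W)\in\mathcal H$, the set $S=\{v\ge\tau\}$ is nonempty and}
\begin{equation}\label{decay}
W\le C,\qquad v+|\nabla v|\le C(1+\dist(\cdot,S))^{-2}.
\end{equation}

We first compare $v$ with $W$, a device also used in \cite{IR}. With $\Lambda=M^{p-2}/b$ we have $-\Delta(v-\Lambda W)=v^p-Wv-M^{p-2}v^2\le0$. The averages of $v$ on large balls tend to zero, so the mean value inequality gives $v\le\Lambda W$.

Define $\tau$ by $\tau^{p-2}=1/(2\Lambda)$. Outside $S$ we have $v^{p-1}\le W/2$, and therefore $\Delta v\ge v^2/(2\Lambda)$. The Keller-Osserman estimate \cite{Osserman} gives $v(x)\le Cr^{-2}$ whenever $B_r(x)\cap S=\emptyset$. This shows that $S\ne\emptyset$ and proves the bound on $v$.

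For $z\in S$, Lemma \ref{local} gives $\inf_{B_1(z)}W\le C$. Since $W\geq 0$ and $|\Delta W|\le C$, Harnack's inequality yields $W(z)\le C$. Now let $x\notin S$, let $z\in S$ be nearest to $x$, and put $r=|x-z|$. For $y\notin B_{r/2}(x)$ we have $|y-z|\le3|y-x|$. By \eqref{riesz},
\[
W(x)\le3W(z)+b\int_{B_{r/2}(x)}G(x-y)v^2(y)\dif y\le C+Cr^2(1+r)^{-4}\le C.
\]
Thus $|\Delta v|\le Cv$, and the interior gradient estimate completes \eqref{decay}.

\step{Claim 2.} \emph{There is $(v,W)\in\mathcal H$ with $0\in S$ such that}
\[
\epsilon(L):=\sup_{z\in S}\int_{|y-z|>L}\frac{v^2(y)}{|y-z|}\dif y\to0\qquad\text{as }L\to\infty.
\]

By Claim 1 and elliptic estimates, the set $\{(v,W)\in\mathcal H:v(0)\ge\tau\}$ is compact in $C^2_\loc$. The quantity $W_\infty$ is translation invariant and upper semicontinuous for this convergence. So some $(v,W)$ with $0\in S$ maximises $W_\infty$ over $\mathcal H$.

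Suppose that the claim fails for this solution. Then there are $\epsilon_0>0$ and $z_j\in S$ for which the integral with $L=j$ is at least $\epsilon_0$. By \eqref{riesz}, for every $x$,
\[
W(z_j+x)\ge W_\infty+\frac{b\epsilon_0}{4\pi}\cdot\frac j{j+|x|}.
\]
A limit of the translates by $z_j$ belongs to $\mathcal H$ and has a larger $W_\infty$, which is impossible.

\medskip
We fix this solution. Let $Z\ni0$ be a maximal subset of $S$ whose points have mutual distances at least $2$. Put $d=\dist(\cdot,Z)$ and $N(r)=\#(Z\cap B_r)$. By Lemma \ref{local} we have $N(r)\le C\int_{B_{r+1}}v^2=o(r)$. Hence there are arbitrarily large $R$ with $N(4R)\le8N$, where $N:=N(R/2)\ge1$.

For such $R$, a point of $Z$ nearest to $x\in B_{2R}$ lies in $B_{4R}$. So Lemma \ref{local} and \eqref{decay} give
\begin{equation}\label{mass}
\int_{B_R}v^{p+1}\ge\frac NC,\qquad\int_{B_{2R}\cap\{d\ge t\}}(v^2+|\nabla v|^2)\le\frac{CN}{1+t}\quad\text{for all }t\ge0.
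\end{equation}

Fix $L\ge1$. The radii in $[R,2R]$ which lie within $3L$ of some $|z|$, $z\in Z$, form a set of measure at most $6LN(4R)=o(R)$. Therefore, for $R$ large, there is a smooth, radially nonincreasing function $\chi$ such that
\[
\chi=1\text{ in }B_R,\qquad\chi=0\text{ outside }B_{2R},\qquad|\nabla\chi|\le C/R,
\]
and $\chi$ is constant on $B_{2L}(z)$ for each $z\in Z$. We set $Y=x\cdot\nabla v+2v$.

\step{Claim 3.} \emph{$Q(\chi Y)\le N\big(-C^{-1}+CL^{-1}+C\epsilon(L)\big)$.}

Let $\Xi=x\cdot\nabla W+2W$. Differentiating \eqref{auto}, we find
\[
-\Delta Y+(W-pv^{p-1})Y=-\Xi v-(2p-4)v^p.
\]
Testing this with $\chi^2Y$ gives
\begin{equation}\label{split}
Q(\chi Y)=\int Y^2|\nabla\chi|^2-(2p-4)\int\chi^2v^pY-2W_\infty\int\chi^2vY+\mathcal R,
\end{equation}
where
\[
\mathcal R=2bD(\chi vY)-\int\chi^2vY\,(\Xi-2W_\infty).
\]
The first term in \eqref{split} is at most $CN/L$ by \eqref{mass}, because $\nabla\chi=0$ where $d<2L$. Since $x\cdot\nabla\chi^2\le0$, integration by parts gives, for $q\in\{1,p\}$,
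\[
\int\chi^2v^qY=\frac1{q+1}\int v^{q+1}\big((2q-1)\chi^2-x\cdot\nabla\chi^2\big)\ge\frac12\int_{B_R}v^{q+1}.
\]
So the second term is at most $-N/C$, and the third is nonpositive.

It remains to bound $\mathcal R$. Let $\theta=\theta_1(\cdot/r)$, where $\theta_1$ is a standard cut-off function and $r$ is large, and put $f=\frac12(x\cdot\nabla+4)(\theta v^2)$. Then $f=vY$ in $B_{2R}$. Moreover, by scaling and \eqref{riesz},
\[
2b\,G*f=b(x\cdot\nabla+2)\big(G*(\theta v^2)\big)\to\Xi-2W_\infty
\]
locally uniformly as $r\to\infty$. Therefore $\mathcal R$ is the limit of
\[
2b\big(D(\chi f)-D(\chi^2f,f)\big)=-b\iint H(x,y)f(x)f(y)=-\frac b4\iint\tilde H(x,y)\,(\theta v^2)(x)\,(\theta v^2)(y),
\]
where
\[
H=G(x-y)\big(\chi(x)-\chi(y)\big)^2,\qquad\tilde H=(1-x\cdot\nabla_x)(1-y\cdot\nabla_y)H.
\]

We have $|\tilde H|\le C/|x-y|$. For $x,y\in B_{4R}$ this follows from $|\chi(x)-\chi(y)|\le C|x-y|/R$. For $|x|\le2R$ and $|y|\ge4R$ it follows from $|x-y|\ge|y|/2$, and the opposite case is symmetric. Furthermore $\tilde H=0$ when both points lie outside $B_{2R}$, and when both lie in the same ball $B_{2L}(z)$, $z\in Z$.

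By symmetry we may restrict to $x\in B_{2R}$. If $d(x)\ge L$, the integral in $y$ is at most $CW(x)\le C$. If $|x-z|<L$ with $z\in Z$, only points $y\notin B_{2L}(z)$ contribute. For them $|x-y|\ge|y-z|/2$, so the integral in $y$ is at most $C\epsilon(L)$. Now \eqref{mass} gives $|\mathcal R|\le CN(L^{-1}+\epsilon(L))$, and the claim follows.

\step{Conclusion.} Choosing first $L$ and then $R$ large, we obtain $Q(\chi Y)<0$. This contradicts stability.
\end{proof}

\section{A priori bounds}\label{secbounds}

For a positive solution we use the notation $\alpha,\gamma,\delta,e$ of Lemma \ref{pohozaev}, with $a=1$. Since $\alpha+\gamma=\delta$, a bound on $\delta$ is a bound in $E$, and
\begin{equation}\label{energy}
I(u)=\frac\alpha4-\frac{3-p}{4(p+1)}\delta=\frac{p-1}{2(p+1)}\delta-\frac\gamma4.
\end{equation}

\subsection{An estimate independent of the charge density}

\begin{proposition}\label{universal}[{\bf Universal estimate}]
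There is an absolute constant $C_*\ge3$ with the following property. If $p\in(2,3)$, $\rho\in L^\infty_\loc\setminus\{0\}$ is nonnegative, and $u$ is a positive solution of \eqref{SP} of Morse index at most one, then
\[
\int u^{p+1}\le C_*\|u\|_{H^1}^2.
\]
Consequently, with $p_0=3-3/C_*$, we have $I(u)\ge\frac{p-p_0}{12}\int u^{p+1}$.
\end{proposition}

\begin{proof}
All constants $C$ in this proof are absolute. We test the Poisson equation with $w^2/\phi$, where $w$ is a cut-off of $u$. Young's inequality and Fatou's lemma then give
\begin{equation}\label{hardy}
\int\frac{\rho u^4}\phi+\frac12\int\frac{u^2|\nabla\phi|^2}{\phi^2}\le2\int|\nabla u|^2.
\end{equation}
Let $K,T\ge1$ be constants to be chosen, and set
\[
\omega=\min\Big\{1,\Big(\frac\phi{Tu}-1\Big)_+\Big\}.
\]
Then $u|\nabla\omega|\le2(|\nabla u|+u|\nabla\phi|/\phi)$, so $\int u^2|\nabla\omega|^2\le C\alpha$ by \eqref{hardy}. Testing the first equation with $u(1-\omega^2)$ and using \eqref{hardy} again, we get
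\begin{equation}\label{lowphi}
\int u^{p+1}(1-\omega^2)\le C\alpha+\int_{\{\phi\le2Tu\}}\rho\phi u^2\le CT^2\alpha.
\end{equation}

We treat the region $\{\phi>Tu\}$ with a partition of unity. Let $f(t)=\cos(\pi t/2)$ for $|t|\le1$ and $f(t)=0$ otherwise, so that $\sum_{j\in\Z}f^2(t-j)=1$. For $j\in\Z$ and $i\in\Z^3$, put $s=2^j$, $\ell=Ks^{-(p-1)/2}$, and
\[
\eta=\eta_{j,i}=\omega\,f(\log_2u-j)\prod_{m=1}^3f(x_m/\ell-i_m).
\]
The set $\{\eta>0\}$ lies in a cube of side $2\ell$, and on it we have $s/2<u<2s$ and $\phi>Ts/2$. Write
\[
A_\eta=\int u^{p+1}\eta^2,\qquad F_\eta=\int u^2|\nabla\eta|^2+\int_{\{\eta>0\}}|\nabla u|^2,\qquad D_\eta=D(\rho u^2\eta).
\]
Each point lies in at most $16$ of the sets $\{\eta>0\}$, and $\sum\eta^2=\omega^2$. Hence
\begin{equation}\label{sums}
\sum_\eta A_\eta=\int u^{p+1}\omega^2,\qquad\sum_\eta F_\eta\le C\alpha+CK^{-2}\delta.
\end{equation}

\step{Claim 1.} \emph{$D_\eta\le CK^2T^{-2}A_\eta+CF_\eta$.}

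Let $\xi=G*(\rho u^2\eta)$. Then $0\le\xi\le\phi$ and $D_\eta=\|\nabla\xi\|_2^2=\int\rho u^2\eta\xi$. Put $\chi=\min\{1,2\xi/(Ts)\}$. On $\{\eta>0\}$ we have $\xi\le\phi\chi$. Testing the first equation with $u\eta\chi$ therefore gives
\[
D_\eta\le\int\rho\phi u^2\eta\chi\le\int u^{p+1}\eta\chi+\int u|\nabla u||\nabla\eta|+\int u\eta|\nabla u||\nabla\chi|.
\]
By H\"older's and Sobolev's inequalities,
\[
\int_{\{\eta>0\}}u^{p+1}\xi^2\le Cs^{p+1}\ell^2\|\xi\|_6^2\le CK^2s^2D_\eta.
\]
So the three terms are at most $CKT^{-1}(A_\eta D_\eta)^{1/2}$, $F_\eta$ and $C(F_\eta D_\eta)^{1/2}$, respectively. Young's inequality proves the claim.

\medskip
We take $T=CK$ with $C$ so large that $4D_\eta\le\frac12A_\eta+CF_\eta$. We call $\eta$ \emph{unstable} if
\[
\int u^2|\nabla\eta|^2-(p-1)A_\eta+4D_\eta<0.
\]
If $\eta$ is not unstable, then $A_\eta\le CF_\eta$, because $p-1\ge1$.

\step{Claim 2.} \emph{The sum of $A_\eta$ over all unstable $\eta$ is at most $CK^2\alpha$.}

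Suppose that $\eta$ and $\eta'$ are unstable and $\eta\eta'=0$. By \eqref{ueta} and the inequality $D(f_1+f_2)\le2D(f_1)+2D(f_2)$, the form $I''(u)$ is negative definite on the plane spanned by $u\eta$ and $u\eta'$. This is excluded by the assumption on the Morse index. So any two unstable functions overlap. Their indices $j$ then differ by at most one, and their cubes intersect and have comparable sides. Hence there are at most $C$ of them. Each satisfies $A_\eta\le Cs^{p-1}\ell^2\|u\|_6^2\le CK^2\alpha$.

\step{Conclusion.} By \eqref{lowphi}, \eqref{sums} and Claim 2, we have $\delta\le CK^2\alpha+CK^{-2}\delta$. A large absolute $K$ gives $\delta\le C_*\alpha$. Finally, \eqref{energy} yields $I(u)\ge\big(\frac1{4C_*}-\frac{3-p}{12}\big)\delta$.
\end{proof}

\subsection{Blow-up analysis}
Let $(u_n,\phi_n)$ be as in Theorem \ref{apriori}, and put $\beta=2/(p-1)$. We pass to subsequences without changing notation. Given points $x_n$, we set
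\[
M_n=u_n(x_n),\qquad\ell_n=M_n^{-1/\beta},\qquad T_n=M_n^2\ell_n=M_n^{(5-p)/2},
\]
and
\[
v_n(y)=\frac{u_n(x_n+\ell_ny)}{M_n},\qquad\psi_n(y)=\frac{\phi_n(x_n+\ell_ny)}{M_n},\qquad\rho_n(y)=\lambda_n\ell_n^{1/\sigma}\rho(x_n+\ell_ny).
\]
Then $v_n(0)=1$ and
\begin{equation}\label{rescaled}
-\Delta v_n+(\ell_n^2+\rho_n\psi_n)v_n=v_n^p,\qquad-\Delta\psi_n=\rho_nv_n^2.
\end{equation}
The integrals of $|\nabla u_n|^2$, $|\nabla\phi_n|^2$ and $u_n^{p+1}$ equal $T_n$ times their rescaled counterparts.

We call $(x_n)$ a \emph{peak} if $M_n\ge\frac12$, if $v_n\le C$ on $B_{K_n}$ for some $K_n\to\infty$, and if either
\begin{itemize}
\item $(x_n)$ is bounded and $M_n\to\infty$, or
\item $|x_n|\to\infty$ and (c) holds.
\end{itemize}

\begin{lemma}\label{peak}[{\bf Peaks are unstable}]
Let $(x_n)$ be a peak. Up to a subsequence, $\rho_n\to\bar\rho$ in $L^\infty_\loc$ for a constant $\bar\rho\in[0,\infty)$, and $\bar\rho=0$ if $(x_n)$ is bounded. Moreover there are functions $\hat\zeta_n$, supported in $B_{C\ell_n}(x_n)$, such that
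\[
I''(u_n)[\hat\zeta_n,\hat\zeta_n]\le-C^{-1},\qquad\|\rho u_n\hat\zeta_n\|_1\le C\ell_n^{1/2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{local}, $\int_{B_1}v_n\ge C^{-1}$ and $\int_{B_1}\rho_n\psi_nv_n^2\le C$. If $(x_n)$ is bounded, then $\rho_n\to0$ in $L^\infty_\loc$.

Otherwise (c) holds, and we put $h=\rho^{-\sigma}$. If $\ell_n\le Ch(x_n)$, then (c) gives the convergence of $\rho_n$ to a finite constant. Suppose instead that $h(x_n)/\ell_n\to0$. Then $h/\ell_n\to0$ uniformly on $B_{\ell_n}(x_n)$. Indeed, if $h(x_n')\ge\ell_n/C$ at points $x_n'$ of these balls, condition (c) at $x_n'$ would give $h(x_n)/h(x_n')\to1$. Thus $\inf_{B_1}\rho_n\to\infty$. Since $\psi_n\ge G*(\rho_nv_n^2)$, also $\inf_{B_1}\psi_n\to\infty$. This contradicts the two bounds above.

For $\hat\zeta_n(x)=\ell_n^{-1/2}\zeta_n((x-x_n)/\ell_n)$ we have
\[
I''(u_n)[\hat\zeta_n,\hat\zeta_n]=Q_n(\zeta_n):=\int\big(|\nabla\zeta_n|^2+(\ell_n^2+\rho_n\psi_n-pv_n^{p-1})\zeta_n^2\big)+2D(\rho_nv_n\zeta_n),
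\]
and $\|\lambda_n\rho u_n\hat\zeta_n\|_1=\ell_n^{1/2}\|\rho_nv_n\zeta_n\|_1$. So it is enough to find uniformly bounded $\zeta_n$, supported in a fixed ball, with $Q_n(\zeta_n)\le-C^{-1}$.

Suppose that $\bar\rho=0$. As for the Lane-Emden equation \cite{Farina}, take $\zeta_n=v_n\eta$, with $\eta=(1-|y|/R)_+^q$ and $q=\frac{p+1}{p-1}>2$. By \eqref{ueta} and Young's inequality,
\[
Q_n(\zeta_n)\le-\frac12\int v_n^{p+1}\eta^2+CR^{3-2q}+o(1).
\]
A large fixed $R$ gives the required bound.

Suppose that $\bar\rho>0$. Then $\inf_{B_1}\psi_n\le C$, and $\psi_n$ is locally bounded by Harnack's inequality. So $(v_n,\ell_n^2+\bar\rho\psi_n)$ converges in $C^1_\loc$ to a solution $(v,W)$ of \eqref{auto} with $b=\bar\rho^2$, where $W\ge0$, $v$ is bounded and $v(0)=1$. Theorem \ref{liouville} gives $\zeta\in C_c^\infty$ with $\lim Q_n(\zeta)=Q(\zeta)<0$.
\end{proof}

To locate peaks we use a form of the doubling argument of Pol\'a\v cik, Quittner and Souplet \cite{PQS}. Suppose that $r_n^\beta u_n(y_n)\to\infty$, and let $x_n'$ maximise $(r_n-|x-y_n|)^\beta u_n(x)$ over $B_{r_n}(y_n)$. Put $d_n=r_n-|x_n'-y_n|$ and $\ell_n'=u_n(x_n')^{-1/\beta}$. Then
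\begin{equation}\label{doubling}
u_n(x_n')\ge u_n(y_n),\qquad d_n/\ell_n'\to\infty,\qquad u_n\le2^\beta u_n(x_n')\quad\text{in }B_{d_n/2}(x_n').
\end{equation}

\begin{lemma}\label{single}[{\bf There is only one peak}]
Let $(x_n)$ be a peak. Let $\Omega$ be a ball, or let $\Omega=\R^3$ if {\rm(c)} holds. Then there is $C$ such that, for all $n$ and all $x\in\Omega$,
\[
u_n(x)\le\max\big\{C|x-x_n|^{-\beta},\ C\,\mathbf 1_{B_C}(x),\ \tfrac12\big\}.
\]
In particular, for $K\ge1$,
\begin{equation}\label{tail}
\int_{\Omega\setminus B_{K\ell_n}(x_n)}u_n^{p+1}\le\frac{CT_n}K+C+\frac12\int_\Omega u_n^2.
\end{equation}
\end{lemma}

\begin{proof}
Each $u_n$ is bounded and tends to zero at infinity. So if the bound fails, then along a subsequence there are $y_n\in\Omega$ with
\[
u_n(y_n)>\tfrac12,\qquad|y_n-x_n|^\beta u_n(y_n)\to\infty,\qquad u_n(y_n)+|y_n|\to\infty.
\]
We apply \eqref{doubling} with $r_n=\frac12\min\{|y_n-x_n|,1+|y_n|\}$. Up to a subsequence, we obtain a peak $(x_n')$ with $|x_n'-x_n|/\ell_n'\to\infty$. We also have $|x_n'-x_n|/\ell_n\to\infty$. Otherwise $u_n(x_n')\le CM_n$ along a subsequence, and then $|x_n'-x_n|\le C\ell_n\le C\ell_n'$.

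Lemma \ref{peak} provides functions $\hat\zeta_n$ and $\hat\zeta_n'$ for the two peaks. For large $n$ their supports are disjoint, so only the Coulomb term couples them, and
\[
|I''(u_n)[\hat\zeta_n,\hat\zeta_n']|\le\frac{C(\ell_n\ell_n')^{1/2}}{|x_n-x_n'|}\to0.
\]
Thus $I''(u_n)$ is negative definite on a plane, a contradiction. Estimate \eqref{tail} follows by integration, since $\beta(p+1)>4$ and $u_n^{p+1}\le\frac12u_n^2$ where $u_n\le\frac12$.
\end{proof}

\begin{lemma}\label{dominant}[{\bf A dominant peak has positive energy}]
Let $(x_n)$ be a peak with $M_n\to\infty$ and $\delta_n\le CT_n$. Then, up to a subsequence, $\bar\rho>0$, $(v_n,\psi_n)\rightharpoonup(v,\psi)$ in $D^{1,2}\times D^{1,2}$, and
\[
\frac12\|\nabla v\|_2^2+\frac14\|\nabla\psi\|_2^2-\frac1{p+1}\int v^{p+1}>0.
\]
\end{lemma}

\begin{proof}
By the Nehari identity, $\nabla v_n$ and $\nabla\psi_n$ are bounded in $L^2$. Also $v_n$ is locally bounded, so it converges in every $L^q_\loc$ with $q$ finite. The limit $v$ is nontrivial by Lemma \ref{local}. By \eqref{rescaled} and Fatou's lemma, $(v,\psi)$ satisfies the assumptions of Lemma \ref{pohozaev} with $a=0$ and $\rho=\bar\rho$. The Nehari and Pohozaev identities give
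\[
\|\nabla v\|_2^2=\frac{5p-7}{3(p+1)}\int v^{p+1},\qquad\|\nabla\psi\|_2^2=\bar\rho\int\psi v^2=\frac{2(5-p)}{3(p+1)}\int v^{p+1}.
\]
Hence $\bar\rho>0$, and the quantity in the statement equals $\frac{2(p-2)}{3(p+1)}\int v^{p+1}>0$.
\end{proof}

\subsection{Proof of Theorem \ref{apriori}}

\begin{proof}
Under (a) the result follows from Proposition \ref{universal}. In the other two cases we argue by contradiction, and assume that $\delta_n\to\infty$.

\step{Case (b).} We first show that
\begin{equation}\label{noconc}
\int_{B_r}e_n=o(\delta_n)\qquad\text{for every }r>0.
\end{equation}
We begin with the term $u_n^{p+1}$, for which it is enough to argue along subsequences. If $u_n$ is bounded on $B_r$, there is nothing to prove. Otherwise \eqref{doubling}, with $r_n=1$, yields a bounded peak, and \eqref{tail} gives $\int_{B_r}u_n^{p+1}\le CT_n$. For this peak $\bar\rho=0$, so Lemma \ref{dominant} forces $T_n/\delta_n\to0$.

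Thus $\int_{B_r}u_n^{p+1}=o(\delta_n)$ for every $r$. By Lemma \ref{local} the same holds for all terms of $e_n$ except $|\nabla\phi_n|^2$. Given $\varepsilon>0$, choose a logarithmic cut-off function $\theta$ with $\theta=1$ on $B_r$ and $\|\nabla\theta\|_3\le\varepsilon$. The Poisson equation gives
\[
\int|\nabla(\theta\phi_n)|^2=\int\lambda_n\rho\phi_nu_n^2\theta^2+\int\phi_n^2|\nabla\theta|^2\le o(\delta_n)+C\varepsilon^2\delta_n.
\]
This proves \eqref{noconc}.

Now Lemma \ref{pohozaev}, with $\alpha_n=\delta_n-\gamma_n$, and the energy formula \eqref{energy} give
\[
\frac{3+2k}4\gamma_n\le\frac{5-p}{2(p+1)}\delta_n+o(\delta_n),\qquad\frac{\gamma_n}4\ge\frac{p-1}{2(p+1)}\delta_n-C.
\]
Since $3+2k>0$, we obtain $(3+2k)(p-1)\le5-p$. This means $k\le-1/\sigma$, contrary to (b).

\step{Case (c).} Suppose first that $\|u_n\|_\infty$ is bounded. Then every sequence $x_n\to\infty$ with $u_n(x_n)\ge\frac12$ is a peak. Either there is no such sequence, or Lemma \ref{single} applies. In both cases, along a subsequence, $\{u_n>\frac12\}$ is contained in two balls of fixed radius. Hence $\delta_n\le C+\frac12\int u_n^2\le C+\frac12\delta_n$, a contradiction.

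So we may assume that $\|u_n\|_\infty\to\infty$. Maximum points $x_n$ of $u_n$ then form a peak, up to a subsequence. Using \eqref{tail} with $\Omega=\R^3$ and $K=1$, together with $\int u_n^2\le\delta_n$, we get $\delta_n\le CT_n$. So Lemma \ref{dominant} applies. For general $K$, the last term in \eqref{tail} is absorbed by the term $\frac12\int u_n^2$ of the energy. We find
\[
\frac{I(u_n)}{T_n}\ge\frac12\|\nabla v_n\|_2^2+\frac14\|\nabla\psi_n\|_2^2-\frac1{p+1}\int_{B_K}v_n^{p+1}-\frac CK-\frac C{T_n}.
\]
Letting $n\to\infty$ and then $K\to\infty$, we obtain $\liminf I(u_n)/T_n>0$. Since $T_n\to\infty$, this contradicts the upper bound on the energies.
\end{proof}

\section{Existence: the case of coercive $\rho$}\label{seccoercive}

\begin{proof}[Proof of Theorem \ref{coercive}]
As in \cite{MT,DMT}, the embedding $E\hookrightarrow L^{p+1}$ is compact. Indeed, on a bounded subset of $E$, inequality \eqref{L3} and H\"older's inequality give
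\[
\int_{|x|>R}|u|^3\le\frac CM+C\,\big|\{\rho\le M\}\setminus B_R\big|^{1/2}.
\]
This yields compactness in $L^3$ by Rellich's theorem, and in $L^{p+1}$ by interpolation.

Choose $\mu_n\in\mathcal M$ increasing to $1$. By Lemmas \ref{PS} and \ref{limit}, each $I_{\mu_n}$ has a positive critical point $u_n$ at level $c_{\mu_n}$ with Morse index at most one. After normalising $\mu_n$, Theorem \ref{apriori} shows that $(u_n)$ is bounded in $E$. So a subsequence converges in $L^{p+1}$. Since $c_{\mu_n}\to c$, Lemma \ref{limit} with $\mu=1$ gives the required solution.
\end{proof}

\section{Existence: the case of non-coercive $\rho$}\label{secnoncoercive}

Under the assumptions of Theorem \ref{noncoercive}, $E=H^1$ with equivalent norms, and (c) holds. Let $I_\mu^\infty$ be the functional $I_\mu$ for the density $\rho_\infty$.

In \cite{MT}, condition \eqref{poh} also guarantees that the weak limit of a Palais-Smale sequence has nonnegative energy. Without it, a bump escaping to infinity might be compensated by a part of negative energy. We exclude this by using that our sequences lie in $\U_\mu$.

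\subsection{The problem at infinity}
For $w\in H^1\setminus\{0\}$ put $w^t=t^2w(t\,\cdot)$. As observed in \cite{Ruiz},
\begin{equation}\label{fibre}
I_\mu^\infty(w^t)=a_1t^3+a_2t-a_3t^{2p-1},\qquad a_1,a_2>0,\quad a_3\ge0.
\end{equation}
The derivative of this function, divided by $t^2$, is strictly decreasing. So the function increases for all $t>0$ if $a_3=0$. Otherwise it increases up to its only critical point and then decreases to $-\infty$. Also, $w^t\to0$ in $H^1$ as $t\to0$.

\begin{lemma}\label{gap}
There is $\mu_0<1$ such that, for $\mu\in(\mu_0,1]$, every nontrivial critical point $v$ of $I_\mu^\infty$ satisfies $I_\mu^\infty(v)>c_\mu$.
\end{lemma}

\begin{proof}
By the Nehari and Pohozaev identities, $t=1$ is critical for $I_\mu^\infty(v^t)$. Hence $I_\mu^\infty(v)=\max_tI_\mu^\infty(v^t)$.

Under (i), this maximum is at least $\max_tI^\infty(v^t)\ge c^\infty$. By left-continuity, $c^\infty>c_\mu$ for $\mu$ near $1$.

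Under (ii), we have $I_\mu(v^t)<I_\mu^\infty(v^t)$ for all $t>0$, because $v>0$. Therefore $c_\mu\le\max_tI_\mu(v^t)<I_\mu^\infty(v)$.
\end{proof}

\begin{proposition}\label{compact}[{\bf Compactness in the component of the origin}]
Let $\mu_n\to\mu\in(\mu_0,1]$, and let $z_n\in\U_{\mu_n}$ be bounded in $H^1$, with $I_{\mu_n}(z_n)\to c_\mu$ and $I'_{\mu_n}(z_n)\to0$. Then a subsequence of $(z_n)$ converges in $L^{p+1}$.
\end{proposition}

\begin{proof}
We may assume that $z_n\rightharpoonup u$. Suppose that $z_n\not\to u$ in $L^{p+1}$. By Lions' lemma \cite[Lemma I.1]{Lions84} and Rellich's theorem, along a subsequence there are $|y_n|\to\infty$ such that $z_n(\cdot+y_n)\rightharpoonup v\ne0$. Then $\rho(\cdot+y_n)\to\rho_\infty$ locally uniformly, and $\phi_{z_n}(\cdot+y_n)\rightharpoonup\rho_\infty G*v^2$ in $D^{1,2}$. So $v$ is a positive critical point of $I_\mu^\infty$. For $h\in H^1$ define
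\[
F_n(h)=I_{\mu_n}\big(z_n+h(\cdot-y_n)\big)-I_{\mu_n}(z_n),\qquad F(h)=I_\mu^\infty(v+h)-I_\mu^\infty(v).
\]
For $h,w\in C_c^\infty$, local compactness gives $F_n(h)\to F(h)$ and $F_n''(h)[w,w]\to F''(h)[w,w]$. By equicontinuity, both limits are uniform for $h$ in compact subsets of $H^1$. We now join $z_n$ to $\{I_{\mu_n}<0\}$ in two steps, without exceeding its energy.

After normalising $\mu$, we apply Theorem \ref{liouville} with $W=1+\rho_\infty^2G*v^2$. It gives $w\in C_c^\infty$ and $r>0$ such that $F''(sw)[w,w]<0$ for $|s|\le r$. Since $F'(0)=0$, we have $F(\pm rw)<0$. For large $n$, the function $s\mapsto F_n(sw)$ is concave on $[-r,r]$ and vanishes at $0$. So it is nonpositive on one of the two halves of this interval. Passing to a subsequence and changing the sign of $w$ if necessary, we have $F_n(sw)\le0$ for $s\in[0,r]$.

Next, by \eqref{fibre}, dilating $v+rw$ in one of the two directions gives a path $g:[0,1]\to H^1$ along which $I_\mu^\infty$ does not increase, with $g(0)=v+rw$ and $I_\mu^\infty(g(1))\le0$. Thus $F(g(t)-v)\le F(rw)<0$ for all $t$. For large $n$ it follows that $F_n(g(t)-v)<0$ for all $t$.

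Together, the two steps join $z_n$ to $z_n'=z_n+(g(1)-v)(\cdot-y_n)$ inside $\{I_{\mu_n}\le I_{\mu_n}(z_n)\}$. Hence $z_n'\in\U_{\mu_n}$. On the other hand, by Lemma \ref{gap},
\[
\lim_{n\to\infty}I_{\mu_n}(z_n')=c_\mu+I_\mu^\infty(g(1))-I_\mu^\infty(v)<0.
\]
This contradicts \eqref{Upos}.
\end{proof}

\subsection{Proof of Theorem \ref{noncoercive}}

\begin{proof}
Choose $\mu_n\in\mathcal M\cap(\mu_0,1)$ increasing to $1$. For each $n$, Lemma \ref{PS}, Proposition \ref{compact} and Lemma \ref{limit} give a positive critical point $u_n$ of $I_{\mu_n}$ at level $c_{\mu_n}$. It has Morse index at most one and lies in the closure of $\U_{\mu_n}$. Since (c) holds, Theorem \ref{apriori} shows, after normalising $\mu_n$, that $(u_n)$ is bounded in $H^1$.

Pick $z_n\in\U_{\mu_n}$ with $\|z_n-u_n\|_{H^1}\to0$. Then $I_{\mu_n}(z_n)\to c$ and $I'_{\mu_n}(z_n)\to0$. By Proposition \ref{compact} with $\mu=1$, a subsequence of $(z_n)$, and hence of $(u_n)$, converges in $L^{p+1}$. Lemma \ref{limit} shows that the limit is a positive solution of \eqref{SP} at level $c$ with Morse index at most one.
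\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A. Ambrosetti and D. Ruiz, Multiple bound states for the Schr\"odinger-Poisson problem, \emph{Commun. Contemp. Math.} 10 (2008), 391--404.

\bibitem{AP} A. Azzollini and A. Pomponio, Ground state solutions for the nonlinear Schr\"odinger-Maxwell equations, \emph{J. Math. Anal. Appl.} 345 (2008), 90--108.

\bibitem{BL} A. Bahri and P.-L. Lions, Solutions of superlinear elliptic equations and their Morse indices, \emph{Comm. Pure Appl. Math.} 45 (1992), 1205--1215.

\bibitem{BR} J. Bellazzini and D. Ruiz, Finite energy traveling waves for the Gross-Pitaevskii equation in the subsonic regime, \emph{Amer. J. Math.} 145 (2023), 109--149.

\bibitem{BM} D. Bonheure and C. Mercuri, Embedding theorems and existence results for nonlinear Schr\"odinger-Poisson systems with unbounded and vanishing potentials, \emph{J. Differential Equations} 251 (2011), 1056--1085.

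\bibitem{BCJS} J. Borthwick, X. Chang, L. Jeanjean and N. Soave, Bounded Palais-Smale sequences with Morse type information for some constrained functionals, \emph{Trans. Amer. Math. Soc.} 377 (2024); arXiv:2210.12626.

\bibitem{CM} G. Cerami and R. Molle, Positive bound state solutions for some Schr\"odinger-Poisson systems, \emph{Nonlinearity} 29 (2016), 3103--3119.

\bibitem{CV} G. Cerami and G. Vaira, Positive solutions for some non-autonomous Schr\"odinger-Poisson systems, \emph{J. Differential Equations} 248 (2010), 521--543.

\bibitem{DMT} T. Dutko, C. Mercuri and T. M. Tyler, Groundstates and infinitely many high energy solutions to a class of nonlinear Schr\"odinger-Poisson systems, \emph{Calc. Var. Partial Differential Equations} 60 (2021); arXiv:2010.05237.

\bibitem{FG} G. Fang and N. Ghoussoub, Second order information on Palais-Smale sequences in the mountain pass theorem, \emph{Manuscripta Math.} 75 (1992), 81--95.

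\bibitem{Farina} A. Farina, On the classification of solutions of the Lane-Emden equation on unbounded domains of $\R^N$, \emph{J. Math. Pures Appl.} 87 (2007), 537--561.

\bibitem{GP} N. Ghoussoub and D. Preiss, A general mountain pass principle for locating and classifying critical points, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 6 (1989), 321--330.

\bibitem{HIJ} Z. He, N. Ikoma and C. Ji, Normalized solutions of $L^2$-supercritical NLS equations with periodic potentials, arXiv:2609.02147.

\bibitem{IR} I. Ianni and D. Ruiz, Ground and bound states for a static Schr\"odinger-Poisson-Slater problem, \emph{Commun. Contemp. Math.} 14 (2012), 1250003.

\bibitem{Jeanjean} L. Jeanjean, On the existence of bounded Palais-Smale sequences and application to a Landesman-Lazer-type problem set on $\R^N$, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 129 (1999), 787--809.

\bibitem{Lions84} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 223--283.

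\bibitem{Lions87} P.-L. Lions, Solutions of Hartree-Fock equations for Coulomb systems, \emph{Comm. Math. Phys.} 109 (1987), 33--97.

\bibitem{MT} C. Mercuri and T. M. Tyler, On a class of nonlinear Schr\"odinger-Poisson systems involving a nonradial charge density, \emph{Rev. Mat. Iberoam.} 36 (2020), 1021--1070; arXiv:1805.00964. Numbering refers to the arXiv version.

\bibitem{Osserman} R. Osserman, On the inequality $\Delta u\ge f(u)$, \emph{Pacific J. Math.} 7 (1957), 1641--1647.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, \emph{Duke Math. J.} 139 (2007), 555--579.

\bibitem{Ruiz} D. Ruiz, The Schr\"odinger-Poisson equation under the effect of a nonlinear local term, \emph{J. Funct. Anal.} 237 (2006), 655--674.

\bibitem{Struwe} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} 160 (1988), 19--64.

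\bibitem{SWF} J. Sun, T.-F. Wu and Z. Feng, Non-autonomous Schr\"odinger-Poisson system in $\R^3$, \emph{Discrete Contin. Dyn. Syst.} 38 (2018), 1889--1933.

\end{thebibliography}

\end{document}
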